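\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\def\bl{\rule[-1mm]{2.4mm}{2.4mm}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\newtheorem{thrm}{\bf Theorem}
\newtheorem{lmm}{\bf Lemma}
\newtheorem{dfn}{\bf Definition}
\newtheorem{rmk}{\bf Remark}
\newtheorem{xmpl}{\bf Example}
\numberwithin{rmk}{section}
\numberwithin{lmm}{section}
\numberwithin{xmpl}{section}

\begin{document}

\title{The period mapping of real hyperelliptic curves:\\
closed leaves, dense leaves and extremal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} {\small
Fibers of the period mapping foliate the moduli space of real hyperelliptic curves with a marked point on an oval. We show that in any genus a leaf is either closed or dense in a level set of the periods along the real axis, and we list all closed leaves. This gives the connected components of the spaces of real extremal polynomials, that is of real solutions of Pell--Abel equations, for every degree, every genus and every positive number of ovals. The proof reduces deformations of curves to the Euclidean algorithm acting on the links of a broken line.}

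\section{Introduction}

A real polynomial $P$ of degree $n>0$ satisfies exactly one Pell--Abel equation
$$
P^2-DQ^2=1
$$
with monic square-free $D$. If $\deg D=2g+2$, the polynomial is called $g$-extremal. Solutions of least deviation problems with few constraints have small $g$ however large the degree is \cite{BBook}. They are recovered from the curve $M:\ w^2=D(x)$ by Chebyshev's formula $P=\cosh(n\int d\eta_M)$, and the curves which occur are those whose distinguished differential $d\eta_M$ has periods in $2\pi i\Z/n$. A deformation of $P$ with fixed $g$ therefore moves the curve along a leaf of the foliation defined by the periods. To use the formula one has to know which leaves exist and how to tell them apart.

When all branch points are real the answer is classical and comes from conformal mappings onto comb domains \cite{EY}. For general real curves Bogatyrev found the range of the period mapping \cite{B03,BBook}. In \cite{B19} he proved that its fibers are cells in genus two and reported that they may be disconnected in genus three. For \emph{complex} polynomials the components were found by Bogatyrev and Gendron \cite{BG}: primitive solutions of a given degree make up at most $g/2+1$ of them. To our knowledge the real problem has remained open. Related foliations on moduli spaces of arbitrary complex curves are studied in \cite{GK,KLS,CD}; for holomorphic differentials see \cite{CDF,Ham}.

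We solve the real problem, and at the same time find the closure of every leaf, whether its periods are rational or not. The answer is governed by one integer, the number of turns in the sequence of periods along the real axis. If it equals the number of branch points in the upper half plane, the curve is rigid and keeps all its periods as invariants. If it is smaller, a single free arc of the curve's graph mixes everything except three arithmetic invariants. Unlike in the complex case, the number of components grows as a power of the degree.

The paper is organized as follows. In Sect.~2 we define the invariants and state the results. In Sect.~3 we show that each leaf contains a curve glued from one half-strip and encoded by a broken line. Sect.~4 develops a calculus of these lines. The leaves are classified in Sect.~5 and the polynomials are counted in Sect.~6. The description of curves by graphs and strips is taken from \cite{B03,B19}. Moving one component of the graph around another and transferring length between components are ideas of \cite{BG}. Density and ergodicity are transferred from a lattice action, as in \cite{CDF}.

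\section{Setting the problem}

\subsection{Moduli spaces and periods}

Let ${\cal H}_g^k$ be the space of curves $w^2=D(x)$, where $D$ is a real monic square-free polynomial of degree $2g+2$ with $2k$ real zeros, up to changes $x\mapsto ax+b$ with $a>0$. As in \cite{B19} we assume $k\ge1$. The upper half plane $\HH$ contains
$$
r:=g-k+1
$$
branch points. Each curve carries a unique differential $d\eta_M=R(x)\,dx/w$ with purely imaginary periods and monic $R$ of degree $g$; the polynomial $R$ is real. The periods define a mapping $\Pi$ from the universal covering of ${\cal H}_g^k$ to $\R^g$. It has full rank and is equivariant under braids (\cite{BBook}, Chap.~5; \cite{B19}, Theorem~1). Hence the components of its fibers project to the \emph{leaves} of a $g$-dimensional foliation of ${\cal H}_g^k$.

We choose a scale $N>0$, called the \emph{mass}, and put
$$
\eta(x):=\frac N\pi\int_e^x d\eta_M,\qquad W(x):=|\Re\eta(x)|.
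$$
Here $e$ is the largest real branch point and $w>0$ to the right of it. The function $W$ is single valued and vanishes at all branch points.

The real axis consists of $k$ \emph{bands}, where $D\le0$, and $k+1$ \emph{gaps}, which we number $0,\dots,k$ from right to left. Continue $\eta$ along the upper side of the axis, below all non-real branch points. On the $i$-th gap $\Im\eta$ takes a constant value $\lambda_i$. We call
$$
\lambda=(\lambda_0=0,\lambda_1,\dots,\lambda_k)
$$
the \emph{word} of the curve. Continuing $\Im\eta$ from the axis along $r$ disjoint arcs in $\HH$ to the branch points, we get their \emph{heights} $h_1,\dots,h_r$. The periods of $d\eta$ are exactly the integer combinations of the numbers $2i\lambda_j$ and $2ih_j$.

\subsection{Invariants of a leaf}

The word is constant on leaves. Its level sets ${\cal H}(\lambda)\subset{\cal H}_g^k$ are submanifolds foliated by leaves. We put $|\lambda|:=\sum_i|\lambda_i-\lambda_{i-1}|$.

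\begin{dfn}
Read the word starting from $\lambda_0$ and keep track of a direction, initially upward. Whenever the next step is not strictly in the current direction, write down the present letter and reverse the direction. If in the end the number of written letters differs from $r$ in parity, write down $\lambda_k$ as well. The written letters $\mu_1,\dots,\mu_t$ are the \emph{turns} of the word.
\end{dfn}

For instance, if $r$ is odd, the word $(0,3,3,1,2)$ has the turns $3,1,2$. One always has $t\equiv r\pmod2$, $t\le k+1$, $0\le\mu_1\ge\mu_2\le\mu_3\dots$ and
\be\label{var}
|\lambda|=2\sum_{a=1}^t(-1)^{a-1}\mu_a+(-1)^r\lambda_k .
\ee
We say that a number $h$ lies \emph{beyond} $\mu_a$ if $(-1)^{a-1}(h-\mu_a)>0$.

The heights depend on the arcs: a circuit around the $j$-th branch point replaces $\Im\eta$ by $2h_j-\Im\eta$. Consequently the group $\Lambda\subset\R$ generated by the differences $h_i-h_j$ does not depend on the arcs, and neither does the class of each height modulo $2\Lambda$. These data are constant on leaves.

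\begin{dfn}
Suppose that $\Lambda=\delta\Z$ with $\delta>0$. Then all heights lie in one progression $\rho+\delta\Z$, $0<\rho\le\delta$. Let $m$ be the number of branch points in $\HH$ whose height is congruent to $\rho$ modulo $2\delta$. The triple $(\delta,\rho,m)$ is the \emph{type} of the leaf.
\end{dfn}

To say which types occur, suppose that $t<r$. Let $\nu_a$ be the point of $\rho+\delta\Z$ which is nearest to $\mu_a$ among those beyond it. Put
\be\label{Em}
E:=\frac{N-|\lambda|-(r-t)\delta-2\sum_a|\nu_a-\mu_a|}{2\delta},\qquad
m_0:=\frac{r-t}2+\sharp\{a:\ \nu_a\equiv\rho\ ({\rm mod}\ 2\delta)\}.
\ee

\subsection{Statement of the main results}

For $r=0$ the leaves correspond to strictly increasing words with $\lambda_k=N$. This is the classical case; it is also contained in Sect.~3.

\begin{thrm}\label{Main}
Let $r\ge1$ and let the word $\lambda$ have $t$ turns. The set ${\cal H}(\lambda)$ is nonempty iff $t\le r$ and $|\lambda|<N$. In that case:

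1) If $t=r$, all leaves in ${\cal H}(\lambda)$ are closed. They are in one-to-one correspondence with the vectors $(h_1,\dots,h_r)$ such that each $h_a$ lies beyond $\mu_a$ and
$$
2\sum_a|h_a-\mu_a|=N-|\lambda| .
$$

2) If $t<r$, a leaf with cyclic group $\Lambda$ is closed and is determined by its type. A type $(\delta,\rho,m)$ occurs iff $E$ is a nonnegative integer, equal to zero when $r=2$, and
\be\label{cond}
1\le m\le r-1,\qquad |m-m_0|\le E,\qquad m-m_0\equiv E\pmod 2 .
\ee

3) If $t<r$, every leaf with non-cyclic $\Lambda$ is dense in ${\cal H}(\lambda)$. If moreover $r\ge3$, the foliation of ${\cal H}(\lambda)$ is ergodic with respect to the Lebesgue measure class.
\end{thrm}

Let ${\cal P}^n_{g,k}$ be the space of real polynomials $P$ of degree $n$ with positive leading coefficient such that $P^2-1$ has exactly $2g+2$ zeros of odd order, $2k$ of them real.

\begin{thrm}\label{Poly}
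The connected components of ${\cal P}^n_{g,k}$ are in one-to-one correspondence with the leaves listed above for which $N=n$ and the numbers $\lambda_i$ and $h_a$ (in case 1) or $\lambda_i,\delta,\rho$ (in case 2) are integers. For fixed $g,k$ and large $n$ the number of components lies between two positive multiples of
$$
n^{g}\quad\mbox{if}~~2k\ge g,\qquad\qquad n^{k+1}\quad\mbox{if}~~2k<g .
$$
\end{thrm}

\begin{rmk}\rm
The type is a function of the periods. So in case 2 the braids which preserve a fiber of $\Pi$ permute its components transitively, and the fiber becomes connected in the moduli space. In case 1 this may fail, see Example~\ref{ExRigid}.
\end{rmk}

\section{Combs and zigzags}

\subsection{Gluing a curve from a half-strip}

Consider the half-strip $\{\zeta:\ \Re\zeta>0,\ 0<\Im\zeta<N\}$ and identify its vertical side with $[0,N]$. We use two operations. A \emph{tooth} at $s$ is a finite cut along the line $\Im\zeta=s$ starting on the vertical side. A \emph{fold} at $\tau$ glues the two halves of a segment $[\tau-\varepsilon,\tau+\varepsilon]$ by the map $\zeta\mapsto2i\tau-\zeta$.

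After such operations the surface is conformally a half plane. Its double is a plane with the quadratic differential $d\zeta^2$, and we take as branch points the cone points whose angle is an odd multiple of $\pi$. The function $\Re\zeta$ is single valued and vanishes at these points. Hence $d\zeta$ has imaginary periods on the resulting curve, so $d\zeta=\pm d\eta$ and $\Re\zeta=W$. The same applies to the other gluings used below, all of which preserve $W$.

\begin{lmm}\label{Cont}
Let the gluing data vary continuously so that the number of branch points is constant and no two of them merge. Then the curve varies continuously. Suppose also that the positions of the teeth, and the constants $\gamma$ in all gluing maps $\zeta\mapsto\pm\zeta+2i\gamma$, stay in a fixed countable group. Then the curve moves along a leaf.
\end{lmm}
{\bf Proof.} Fix a value of the parameter and remove small discs around the vertices of the doubled surface. The rest embeds almost isometrically in the nearby surfaces. Compose these embeddings with the uniformizing maps normalized at infinity; we get a normal family of quasiconformal maps. As the parameter converges and the discs shrink, every limit is conformal and univalent off the vertices. The vertices are removable, so the limit is the uniformizing map. Thus the discs have small images, and the branch points, at most one in each disc, move continuously. Under the second assumption the periods are continuous functions with values in a countable set.~~\bl

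\subsection{Zigzags}

The word $\lambda$ and the parity of $r$ are fixed from now on. The mass and the number $r$ itself will vary.

\begin{dfn}
A \emph{zigzag} is a continuous function $Z$ on a segment $[0,|Z|]$ with $Z(0)=0$ and $Z(|Z|)=\lambda_k$, whose slope is alternately $+1$ and $-1$, starting with $+1$. Its \emph{turning points} are $\tau_1<\dots<\tau_r$ and its \emph{heights} are $h_j=Z(\tau_j)$. The turning points cut the segment into \emph{links} of positive lengths $L_0,\dots,L_r$; the links $L_1,\dots,L_{r-1}$ are \emph{inner}. A \emph{marking} is a sequence $0=s_0<s_1<\dots<s_k=|Z|$ of non-turning points with $Z(s_i)=\lambda_i$. A zigzag which has a marking is \emph{admissible}.
\end{dfn}

Note that
\be\label{len}
|Z|=2\sum_{j=1}^r(-1)^{j-1}h_j+(-1)^r\lambda_k .
\ee

Given a marked zigzag, take the half-strip of width $|Z|$, cut teeth at $s_1,\dots,s_{k-1}$ and make small folds at $\tau_1,\dots,\tau_r$. We call the resulting curve a \emph{comb}. Its real branch points are the two corners of the half-strip and the two corners at the base of each tooth. Its branch points in $\HH$ are the tips of the folds. As we follow the real axis, $\eta$ is reflected at each fold, so $\Im\eta=Z$ on the bands. Hence the comb has the word $\lambda$ and the heights $h_1,\dots,h_r$.

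\begin{lmm}\label{Marks}
All combs of an admissible zigzag $Z$ lie on one leaf. We denote it by $\langle Z\rangle$.
\end{lmm}
{\bf Proof.} By Lemma~\ref{Cont} the lengths of teeth and folds are irrelevant. Moving $s_1$, then $s_2$ and so on as far to the left as possible brings all markings to the same one. So it is enough to move one mark $s_i$ between two consecutive non-turning points $s'<s''$ of the set $\{Z=\lambda_i\}$, with no other mark between them.

Let, say, $Z\ge\lambda_i$ on $[s',s'']$. What is left of this segment after making the small folds is a path on the real axis, and $Z>\lambda_i$ inside this path. Lower a level $z$ from $\max Z$ to $\lambda_i$, and at each level glue together the two ends of every component of the set $\{Z>z\}$ in the path. This zips the path into a tree standing on the real axis. The new vertices have even degree and the tips of the folds are not touched, so Lemma~\ref{Cont} applies. In the end $s'$ and $s''$ are glued. Now grow a tooth at the one of these points which has none, shrink the old tooth to nothing, and unzip the tree. While both teeth are present, the tree crosses the gap between the same two bands, so the number of branch points never changes.~~\bl

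\subsection{Islands and kinks}

Let $M'$ be any curve of mass $N'$, let $u>0$ and $\phi\in\R/u\Z$. If $b$ exceeds all critical values of $W$, the set $\{W\ge b\}\cap\HH$ is the half-strip $\{\Re\zeta\ge b,\ 0<\Im\zeta<N'\}$. Cut it along a ray $\Im\zeta=s$ and insert a half-strip $\{\Re\zeta\ge b,\ s\le\Im\zeta\le s+2u\}$. The vertical side of the inserted piece is a closed loop. Attach to it the cylinder $\{0\le\Re\zeta\le b\}/2iu\Z$, and fold the other end of the cylinder into a segment whose tips are at $\Im\zeta\equiv\phi\pmod u$. Do the same symmetrically in the lower half plane.

The new curve has the same word, mass $N'+2u$ and two more branch points in $\HH$. They are joined by an arc of the set $\{W=0\}$ which misses the real axis. We call such arcs \emph{islands}. By Lemma~\ref{Cont} the leaf of the new curve does not depend on $s$ and $b$. It also does not change when $M'$ moves in its leaf $F'$, since $b$ may be taken large along the whole path. We denote this leaf by
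$$
F'\oplus(u,\phi).
$$

\begin{dfn}
Let $A,u,B$ be the lengths of three consecutive links of a zigzag $Z$, with $A-u+B>0$. Replacing them by one link of length $A-u+B$ deletes two heights and keeps the others. If the resulting zigzag $Z'$ is admissible, we call the middle link a \emph{kink} with \emph{quotient} $Z'$. Its \emph{phase} is the position $\tau$ of its left end, taken modulo $u$.
\end{dfn}

\begin{lmm}\label{Kink}
If $Z$ has a kink of length $u$ and phase $\phi$ with quotient $Z'$, then $Z$ is admissible and $\langle Z\rangle=\langle Z'\rangle\oplus(u,\phi)$.
\end{lmm}
{\bf Proof.} Choose $a$ with $\max(0,u-B)<a<\min(A,u)$. The point $s=\tau-a$ lies inside the merged link of $Z'$. Changing $a$ a little, we find a comb of $Z'$ whose teeth and folds miss $s$. The ray $\Im\zeta=s$ then meets no zero of $d\eta$, and the island may be attached for every $b>0$.

Let $b\to0$. In the limit we get the half-strip of width $|Z'|+2u$ in which the segments $[s,s+2a]$ and $[s+2a,s+2u]$ are folded, with tips at $\tau$ and $\tau+u$. The teeth and folds which followed $s$ are shifted by $2u$. No branch points have merged, as $0<a<u$. Shortening the two new folds gives a comb of $Z$.~~\bl

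A kink of any length and phase can be inserted at the very beginning of $Z'$. Take $\tau\in(0,u]$ congruent to $\phi$ and put the heights
\be\label{park}
\tau>0\ge\tau-u
\ee
before those of $Z'$. So every leaf $\langle Z'\rangle\oplus(u,\phi)$ contains a comb.

\subsection{Every leaf contains a comb}

By the maximum principle the compact set $\Gamma=\{W=0\}$ is a forest. It contains the bands and the branch points. Call a curve \emph{generic} if the zeros of $R$ are simple and differ from the branch points, and those which lie on $\Gamma$ lie on the bands. A component of $\Gamma$ is then of one of three kinds: a band with arcs joining the zeros of $R$ on it to non-real branch points; an arc which crosses a gap and joins two conjugate branch points; or an island.

Generic curves are dense in each leaf. Indeed, near a zero of $d\eta$ we have $\eta=\eta_0+\xi^d$ in a suitable coordinate on $M$. Replace a small disc $\{|\xi|<\varepsilon\}$ by the preimage of $\{|\eta-\eta_0|<\varepsilon^d\}$ under a generic nearby polynomial, compatibly with the hyperelliptic involution and the conjugation. This does not change the periods.

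\begin{lmm}\label{Island}
1) A generic curve without islands has only real zeros of $R$, and its leaf contains a comb.

2) The leaf of a generic curve with an island has the form $F'\oplus(u,\phi)$.
\end{lmm}
{\bf Proof.} Cut the plane along the $p$ components of $\Gamma$, and let $2n_1,\dots,2n_p$ be the lengths of the boundary circles in the metric $|d\eta|$. Attach a half-infinite cylinder to each circle. We obtain a plane punctured at a symmetric set of points $q_1,\dots,q_p$, in which
\be\label{charges}
W=\frac1\pi\sum_in_i\log|x-q_i|+C .
\ee
In particular $W$ has $p-1$ critical points outside $\Gamma$.

1) If there are no islands, all components meet the real axis, and there is a real critical point between any two neighbours. These are all the critical points. Hence $\eta$ maps $\HH\setminus\Gamma$ conformally onto a half-strip with $p-1$ teeth, and the curve is obtained from it by disjoint folds. The only difference from a comb is that some folds may cross gaps. Such a fold fills the whole space between two teeth, or between a tooth and a corner. As $k\ge1$, one of these folds is separated from a band by a single tooth. Shrink this tooth to nothing and then shorten the fold; it now stands on the band. Repeating this we get a comb.

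2) The construction may be reversed. Take any symmetric configuration $q_i$, and $C$ so large that all critical values of (\ref{charges}) are positive. The set $\{W\ge0\}$ is bounded by $p$ circles of lengths $2n_i$, and we glue the old components of $\Gamma$ back in. For components meeting the axis the gluing is fixed by symmetry. For each island in $\HH$ there is a free rotation, which we use to keep the heights of its tips constant. Thus, staying on the leaf, we may increase $C$ and then move the point $q_i$ of one island through $\HH$ to $iT$, $T\gg1$.

Let $u$ be the length of this island. For large $T$ the two highest critical points of $W$ lie near $\pm iT\sqrt{1-2u/N}$. Just below their level the sublevel set of $W$ has three components: two discs containing only the island and its conjugate, and one containing the rest of $\Gamma$. This is precisely a curve with an island attached as in Sect.~3.3.~~\bl

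Induction on $r$ together with (\ref{park}) now gives

\begin{thrm}\label{Combs}
Every leaf in ${\cal H}(\lambda)$ has the form $\langle Z\rangle$ for an admissible zigzag $Z$ of length $N$ with $r$ turning points.
\end{thrm}

\section{Calculus of kinks}

\subsection{Admissible zigzags}

\begin{lmm}\label{Adm}
A zigzag is admissible iff there are indices $j_1<\dots<j_t$ such that $j_a\equiv a\pmod2$ and $h_{j_a}$ lies beyond $\mu_a$ for all $a$.
\end{lmm}
{\bf Proof.} Given a marking, we choose the indices one after another. Let $\mu_a=\lambda_{i-1}$ be written down because of the step to $\lambda_i$, and let $a$ be odd; the even case is symmetric. By induction the previously chosen turning point precedes $s_{i-1}$, and the value of $Z$ there is less than $\mu_{a-1}\le\mu_a$. For $a=1$ use the point $0$ instead. Also $Z(s_i)\le\mu_a$. As $s_{i-1}$ is not a turning point, $Z$ exceeds $\mu_a$ near it. So between the previous point and $s_i$ there is a local maximum higher than $\mu_a$, and we choose it. If $\mu_t=\lambda_k$ was written down for parity, then $Z$ passes beyond $\mu_t$ on its last link, and the same argument works.

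Conversely, let the indices be given. The turns cut the word into strictly monotone runs. The letters of an increasing run lie in $[\mu_a,\mu_{a+1}]$, while $Z$ goes from below $\mu_a$ to above $\mu_{a+1}$ between the corresponding turning points. Mark each letter $\lambda_i$ at the first point of this interval after which $Z>\lambda_i$. This is not a turning point. Decreasing runs and the two extreme runs are treated in the same way, with $\lambda_0$ and $\lambda_k$ marked at the ends of the segment.~~\bl

\begin{lmm}\label{Exists}
An admissible zigzag with $r>t$ has a kink.
\end{lmm}
{\bf Proof.} Call an inner link \emph{spare} if the indices in Lemma~\ref{Adm} can be chosen to avoid both its ends. Spare links exist, since the unused indices come in blocks of even size. Let $L_i$ be a shortest one. It is a kink unless $L_{i-1}+L_{i+1}\le L_i$, in which case both its neighbours are shorter than it.

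If the link $L_{i+1}$ is inner, then $h_i$ lies further out than $h_{i+2}$, so the index $i$ may replace $i+2$. This makes $L_{i+1}$ spare, a contradiction. The same holds for $L_{i-1}$. There remains the case $r=2$, $t=0$. But then the word increases and $L_0-L_1+L_2=\lambda_k>0$.~~\bl

\subsection{Standard form}

Call a zigzag with $t+2c$ turning points \emph{standard} if
$$
h_{2i-1}>0\ge h_{2i}\quad(i=1,\dots,c),\qquad h_{2c+a}~\mbox{lies beyond}~\mu_a\quad(a=1,\dots,t).
$$
Each height here ranges independently over a ray. Any such choice defines a zigzag, which is admissible by Lemma~\ref{Adm}. For a standard $Y$ and $d\ge0$, let $Y+de_j$ be the standard zigzag whose $j$-th height is moved outward by $d$: up for odd $j$, down for even $j$. The two adjacent links become longer by $d$.

\begin{lmm}\label{Stand}
Every leaf in ${\cal H}(\lambda)$ equals $\langle Z\rangle$ for a standard $Z$. If $t<r$, it also equals $\langle Y\rangle\oplus(u,\phi)$ for a standard $Y$ with $r-2$ turning points.
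\end{lmm}
{\bf Proof.} For $r=t$ use Theorem~\ref{Combs} and Lemma~\ref{Adm}. For $r>t$ the leaf is $\langle Z'\rangle\oplus(u,\phi)$ by Theorem~\ref{Combs} and Lemmas~\ref{Exists} and \ref{Kink}. By induction $\langle Z'\rangle=\langle Y\rangle$ with standard $Y$. Inserting the kink as in (\ref{park}) gives a standard $Z$.~~\bl

We call a triple $(Y,u,\phi)$ with standard $Y$ and $|Y|+2u=N$ a \emph{state}. Its \emph{offsets} are
$$
v_j:=\tau_j(Y)-\phi\pmod u,\qquad j=1,\dots,r-2 .
$$
Inserting the kink at the beginning of $Y$, we see that the group $\Lambda$ of its leaf is generated by $u$ and the offsets.

\subsection{The Euclidean algorithm}

The \emph{$j$-th slice} through a state consists of the states of the same mass whose zigzags differ from $Y$ only in the $j$-th height. A state of the slice is determined by the pair $(u,v)$, where $v=v_j$ is taken modulo $u$. The length $u$ runs over an interval with left end $0$.

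\begin{lmm}\label{Euclid}
Two states of a slice lie on the same leaf if their pairs $(u,v)$ are in the same orbit of $SL_2(\Z)$.
\end{lmm}
{\bf Proof.} Let $0<v<u$ and let $A',B$ be the links of $Y$ adjacent to $\tau_j$. Put $A=A'+u-v$. Consider the two zigzags in which these links are replaced by
$$
(A,\ u,\ v,\ B)\qquad\mbox{and}\qquad(A,\ u-v,\ v,\ B+v).
$$
In the first one the link $u$ is a kink with quotient $Y$ and offset $v$. In both the link $v$ is a kink with quotient $Y+(u-v)e_j$, and the two phases agree modulo $v$. In the second one the link $u-v$ is a kink with quotient $Y+ve_j$ and offset $2v-u\equiv v\pmod{u-v}$. By Lemma~\ref{Kink} the states $(u,v)$ and $(u-v,v)$ lie on the same leaf. The pairs $(u,v)$ and $(u,v-u)$ define the same state. So we may run the subtractive Euclidean algorithm on positive pairs without leaving the slice or the leaf.

It remains to recall that two positive pairs in one orbit have a common descendant. If the entries are commensurable, it is $(d,d)$, where $d$ is their greatest common divisor. Otherwise the descendants of a vector are its coordinates in the nested sequence of all Farey cones which contain it and lie in the positive quadrant. The cones produced from another vector of the orbit correspond to Farey cones shrinking to the same ray, so they eventually belong to this sequence.~~\bl

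\section{Classification of leaves}

In this section we prove Theorem~\ref{Main}. The condition for ${\cal H}(\lambda)$ to be nonempty follows from Lemma~\ref{Adm}, Theorem~\ref{Combs} and Lemma~\ref{Stand}. Indeed, by (\ref{var}) and (\ref{len}) the lengths of standard zigzags with $r\ge\max(t,1)$ turning points fill the ray $(|\lambda|,\infty)$.

\subsection{Rigid leaves}

Let $t=r$. The admissible zigzags of length $N$ are exactly those whose heights are listed in part 1 of the theorem, and each leaf contains one of them. We have to show that different zigzags give different leaves.

No curve in ${\cal H}(\lambda)$ has a non-real zero of $R$, or a component of $\Gamma$ missing the real axis. Either property would persist for a nearby generic curve on the same leaf, and by Lemma~\ref{Island} this leaf would be $F'\oplus(u,\phi)$. By Theorem~\ref{Combs} the leaf $F'$ would give an admissible zigzag with $r-2<t$ turning points, contrary to Lemma~\ref{Adm}.

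So each branch point in $\HH$ is joined to the real axis by a unique arc of $\Gamma$, and these arcs are disjoint in $\HH$. They vary continuously with the curve. Indeed, for a nearby curve the arc follows the old one until it enters a small disc around the foot. It cannot leave this disc along another of the arcs, as that would create an island. So it reaches the axis inside the disc.

The heights measured along these arcs, ordered from right to left, therefore form a continuous function on ${\cal H}(\lambda)$. It is constant on leaves, and on a comb it gives the heights of the zigzag. Its level sets are thus exactly the leaves. This proves part 1.

\subsection{Closed leaves with a kink}

Let $t<r$. The curves in ${\cal H}(\lambda)$ with all heights in $\rho+\delta\Z$ form a closed set. Locally it is the preimage of a discrete set under a submersion, so its components are closed leaves. Fix a leaf of type $(\delta,\rho,m)$ and a state on it.

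\medskip
{\bf Shortening the kink.} If some offset $v_j$ is not divisible by $u$, Lemma~\ref{Euclid} replaces the state by one with a shorter kink. Since $u\in\delta\Z$, this process stops. Then $u$ generates $\Lambda$, so $u=\delta$ and $\phi\equiv\rho$. Such a state is determined by $Y$, and we denote its leaf by $[Y]$.

Among standard zigzags with $r-2$ turning points and heights in $\rho+\delta\Z$ there is a shortest one, $Y_*$. Its heights are $(r-t)/2-1$ copies of the pair $\rho,\ \rho-\delta$ followed by $\nu_1,\dots,\nu_t$. Comparing lengths with (\ref{Em}) we get
\be\label{excess}
Y=Y_*+\delta\sum_{j=1}^{r-2}d_je_j,\qquad d_j\in\Z_{\ge0},\qquad\sum_jd_j=E .
\ee
Conversely, each such $Y$ gives a leaf $[Y]$ with the invariants $\delta,\rho$.

Call an index $j$ \emph{positive} if the $j$-th height of $Y_*$ is congruent to $\rho$ modulo $2\delta$, and \emph{negative} otherwise. There are $m_0-1$ positive and $r-1-m_0$ negative indices. Let $J^+$ and $J^-$ be the sets of positive and negative indices with odd $d_j$. The kink has one end in each class modulo $2\delta$, so
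\be\label{mval}
m=m_0-\sharp J^++\sharp J^- .
\ee
The existence statement follows at once. For $r=2$ equation (\ref{excess}) forces $E=0$. For $r\ge3$ the possible values of (\ref{mval}) are exactly those in (\ref{cond}): put one unit on each of $|m-m_0|$ indices of the appropriate sign, and the remaining even number of units on any one index.

\medskip
{\bf Transfer of length.} Let $Y_0$ be a standard zigzag with heights in $\rho+\delta\Z$ and $|Y_0|+2(d+1)\delta=N$. Consider a state $(Y_0,(d+1)\delta,\phi)$ with $\phi\in\rho+\delta\Z$. If $v_j/\delta$ is prime to $d+1$, then by Lemma~\ref{Euclid} this state lies on the leaf $[Y_0+d\delta e_j]$. We apply this to two indices $i,j$ at once.

For $d=2$ one of the three possible phases differs modulo $3\delta$ from both $\tau_i$ and $\tau_j$. Hence
\be\label{T2}
[Y_0+2\delta e_i]=[Y_0+2\delta e_j].
\ee
For $d=1$ a suitable phase exists when $\tau_i\equiv\tau_j\pmod{2\delta}$. The difference $\tau_j-h_j$ is twice a sum of inner links, so it is divisible by $2\delta$. Hence
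\be\label{T1}
[Y_0+\delta e_i]=[Y_0+\delta e_j]\qquad\mbox{if}\quad h_i(Y_0)\equiv h_j(Y_0)\pmod{2\delta}.
\ee

\medskip
{\bf Uniqueness.} By (\ref{T2}) the leaf $[Y]$ depends only on the sets $J^\pm$. If $i\in J^+$ and $j\in J^-$, then (\ref{T1}) applies to $Y_0=Y-\delta e_i$ and removes both indices from these sets. So we may assume that one of the sets is empty. If $i$ belongs to the other set and $j$ is an index of the same sign outside it, then (\ref{T1}) replaces $i$ by $j$. Thus $[Y]$ depends only on $\sharp J^--\sharp J^+$, that is on $m$. This proves part 2.

\subsection{Dense leaves}

We use Hedlund's theorems on the horocycle flow \cite{He1,He2} in their dual form: the linear action of $SL_2(\Z)$ on $\R^2$ is ergodic, and the orbit of each vector with incommensurable entries is dense.

Let $F\subset{\cal H}(\lambda)$ be a leaf with non-cyclic $\Lambda$. Its closure is a union of leaves. Let $K$ be the set of states whose leaves lie in this closure. The set $K$ is closed, because by Lemma~\ref{Cont} a comb representing a state can locally be chosen to depend on it continuously. If a state of $K$ has irrational ratio $v_j/u$, then by Lemma~\ref{Euclid} and Hedlund's theorem $K$ contains the whole $j$-th slice through it.

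Let $\cal Y$ be the set of standard zigzags $Y$ with $|Y|<N$ such that all states $(Y,u,\phi)$, with $u=(N-|Y|)/2$ and arbitrary $\phi$, belong to $K$. It is nonempty. Indeed, take a state on $F$. As $u$ and the offsets generate a non-cyclic group, some ratio $v_j/u$ is irrational, and the whole slice lies in $K$.

Now let $Y\in\cal Y$ and fix any index $i$. Choosing $\phi$ with $v_i/u$ irrational, we see that $\cal Y$ contains every standard zigzag of length less than $N$ which differs from $Y$ only in the $i$-th height. Any two standard zigzags of length less than $N$ are joined by such changes: first move heights inward, then outward. So $K$ contains all states, and by Lemma~\ref{Stand} the leaf $F$ is dense in ${\cal H}(\lambda)$.

Finally, let $r\ge3$. The $r-1$ parameters of a state, namely the heights of $Y$ and the phase, are local period coordinates on ${\cal H}(\lambda)$. So the combs representing states give transversals to the foliation, and these meet every leaf. A measurable union of leaves defines a measurable set of states. By Fubini's theorem, Lemma~\ref{Euclid} and the ergodicity of $SL_2(\Z)$, its indicator function is almost everywhere constant on almost every slice. Hence it depends neither on the phase nor on any of the heights, and is constant almost everywhere. This completes the proof of Theorem~\ref{Main}.~~\bl

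\section{Counting extremal polynomials}

{\bf Proof of Theorem \ref{Poly}.} The equation $P^2-DQ^2=1$ has a solution of degree $n$ iff all periods of $d\eta_M$ lie in $2\pi i\Z/n$ (\cite{BBook}, Chap.~2; \cite{BG}, Sect.~2). For $N=n$ this means that all $\lambda_i$ and $h_j$ are integers, and then $P=\pm\cosh\pi\eta$. The zeros of odd order of $P^2-1$ depend continuously on $P\in{\cal P}^n_{g,k}$, since their number is constant. So the quotient of ${\cal P}^n_{g,k}$ by the connected group of changes $x\mapsto ax+b$, $a>0$, is the union of the leaves with integer data. This gives the first statement.

For $r=0$ the number of components is $\binom{n-1}{g}$, so let $r\ge1$. By (\ref{len}) only words with $\lambda_k\equiv n\pmod2$ occur. Such a word with $t=r$ and $|\lambda|<n$ contributes
\be\label{rigid}
\binom{(n-|\lambda|)/2-1}{r-1}
\ee
components, which gives $O(n^{k+r-1})=O(n^g)$ in total. Since $t\le k+1$, these words exist only if $k\ge r-1$, that is $2k\ge g$. In that case a suitable choice of signs of the steps $\lambda_i-\lambda_{i-1}$ gives exactly $r$ turns. There are at least $cn^k$ such words with $|\lambda|\le n/2$, where $c>0$, so the order $n^g$ is attained.

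Now let $t<r$ and put $S=(n-(-1)^r\lambda_k)/2$. By (\ref{len}) this is the alternating sum of the heights. For odd $r$ we have $\rho\equiv S\pmod\delta$, so $\rho$ is determined by $\lambda$ and $\delta\le n$. For even $r$ the number $\delta$ divides $S$, where $0<S\le n$. So the number of triples $(\lambda_k,\delta,\rho)$ is at most $\sum_{S\le n}\sum_{\delta|S}\delta=O(n^2)$. In both cases there are $O(n^{k+1})$ components, and $k+1\le g$ because $r\ge2$.

For the lower bound when $2k<g$ we have $r\ge3$. Take increasing words with $n/4\le\lambda_k\le n/2$. For odd $r$, any $\delta\le n/(8r)$ with $\rho\equiv S\pmod\delta$ makes $E$ a nonnegative integer, and one of $m=m_0,\ m_0\pm1$ satisfies (\ref{cond}). For even $r$, take $\lambda_k$ such that $r/2$ divides $S$, put $\delta=2S/r$ and choose any $\rho$; then $E=0$. Either way we get at least $cn^{k+1}$ components for some $c>0$.~~\bl

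\begin{xmpl}\rm
Let $g=2$, $k=1$, so that $r=2$. A word $(0,\lambda_1)$ with $\lambda_1>0$ has no turns. It gives $\delta=(n-\lambda_1)/2$ components, one for each $\rho$. A word with $\lambda_1\le0$ has two turns, and (\ref{rigid}) gives $(n-|\lambda_1|)/2-1$ components. Summing over $\lambda_1\equiv n\pmod2$, we find that ${\cal P}^n_{2,1}$ has $\lfloor(n-1)^2/4\rfloor$ components.
\end{xmpl}

\begin{xmpl}\label{ExRigid}\rm
Let $g=4$, $k=2$, $n=8$ and $\lambda=(0,0,0)$. Here $r=t=3$. The heights $(1,-1,2)$ and $(2,-1,1)$ define different components. Yet an elementary braid acts by $(h_j,h_{j+1})\mapsto(2h_j-h_{j+1},h_j)$, and braids take both vectors to $(3,2,3)$. So the braid orbit of the periods does not determine a rigid leaf.
\end{xmpl}

\section{Conclusion}

We have found all closed leaves of the period foliation on ${\cal H}_g^k$, $k\ge1$, and the closures of the remaining leaves. In particular, two real extremal polynomials can be deformed into each other iff their words coincide and so do their heights (in the rigid case) or their types (otherwise). Three questions are outside the scope of this paper. We do not treat curves without real branch points, where an island has no band to land on. We do not decide when two curves with non-cyclic $\Lambda$ lie on the same dense leaf, although Theorem~\ref{Combs} and the calculus of kinks apply to them as well. Finally, our results concern components and closures of leaves and not their homotopy type, which is the subject of the conjecture in \cite{B19}.

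\end{document}
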